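\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Persistent Gravitational Knots of Every Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational hopfion is a type N solution of the linearized Einstein equations whose tendex and vortex lines are linked circles at one instant in one inertial frame. These lines are not carried along by the flow of energy, so the mechanism that preserves electromagnetic knots does not apply to them. For any link $L$ we construct a finite-energy type N wave, a finite sum of twistor elementary states, which has closed tendex and vortex lines of type $L$ on \emph{every} smooth spacelike Cauchy surface. In all inertial frames up to a prescribed speed, these lines are structurally stable and move by a smooth isotopy for all time. The latter statement holds for every spin. For spin 1 it shows that every link occurs in a Bateman field with a polynomial generating function, which answers a question of Bode. We also construct a single finite-energy wave containing all links, and we show that the knots survive in the full vacuum Einstein equations for any prescribed finite time.
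\end{abstract}

\section{Introduction}

The electromagnetic (EM) hopfion is a null Maxwell field whose field lines are pairwise linked circles \cite{Ranada,IB}. The lines of a null Maxwell field are transported along its light rays, so their topology is permanent \cite{Irvine}. Kedia et al.\ used this to obtain permanent torus knots \cite{Kedia}. Bode then realized every link, after observing that the field lines are Legendrian curves of a contact structure \cite{Bode21}. Bode and Peralta-Salas made these fields nowhere vanishing and found one field containing all positive torus knots \cite{BPS}. For general links the generating function comes from a non-constructive extension theorem, and Bode has asked whether it can be a polynomial \cite[Remark 1.7]{Bode24}.

Much less is known for gravity, where the lines of force are the tendex and vortex lines of the Weyl tensor \cite{Nichols}. Swearngin, Thompson, Wickes, Dalhuisen and Bouwmeester constructed the spin-$N$ hopfion and showed that for $N=2$ these lines form Hopf fibrations at $t=0$ \cite{STWDB}. Torus knots were obtained in \cite{TSB}, again at $t=0$. Later work treats other Petrov types \cite{TWSB}, helicity integrals \cite{SJ}, knotted \emph{zeros} of the Weyl tensor \cite{SD}, and an exact vacuum metric built on the Hopf fibration \cite{Harada}. We know of no earlier result giving tendex lines of arbitrary link type, or knotted tendex lines that last for all time. The difficulty is already visible in \cite{STWDB}. Away from $t=0$ the tidal eigenvectors differ from the EM field vectors by a rotation that depends on position and is not small.

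We overcome this by constructing fields whose closed lines survive that rotation. The phase of the field is made to increase steeply across a given Legendrian link, so that a large rotation is compensated by a small displacement of the line. Three ingredients are borrowed. Legendrian links of rotation number zero are used as in \cite{Bode21,BPS}. Cauchy-type integrals along such curves come from the theory of peak functions on the ball \cite{Nagel}. The idea of making a knotted orbit hyperbolic, so that it survives approximation, is due to Enciso and Peralta-Salas in fluid mechanics \cite{EPS}.

Section~\ref{sec:spinN} presents the fields for arbitrary spin. Section~\ref{sec:EM} specializes to electromagnetism. Section~\ref{sec:GEM} treats the gravito-electromagnetic (GEM) case, where we remove all restrictions on the Cauchy surface and pass to the nonlinear theory. The derivations and proofs are in the appendices.

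\section{The Spin-$N$ Knot}
\label{sec:spinN}

Introduce global coordinates $(u,\zeta,\sigma)\in\mathbb R\times\mathbb C\times\mathbb R$ on Minkowski space by
\begin{equation}
\label{coords}
t-z=u,\qquad t+z=\sigma+u|\zeta|^2,\qquad x-iy=(1+iu)\zeta .
\end{equation}
The metric becomes
\begin{equation}
\label{metric}
ds^2=du\,\lambda-|\mu|^2,\qquad \lambda=d\sigma-2\Im(\bar\zeta\,d\zeta),\qquad \mu=(1+iu)\,d\zeta .
\end{equation}
The lines of constant $(\zeta,\sigma)$ are the light rays of a Robinson congruence. The space of these rays is $\mathcal R=\mathbb C\times\mathbb R$, and $\lambda$ is a standard contact form on it. Put
\[
w=|\zeta|^2+i\sigma,\qquad \theta=\arctan u,\qquad o_{A'}=(1,-i\zeta).
\]
Let $2N$ be a positive integer. For any holomorphic $H$, the null field
\begin{equation}
\label{field}
\varphi_{A'_1\cdots A'_{2N}}=\frac{H(\zeta,w)}{1+iu}\,o_{A'_1}\cdots o_{A'_{2N}}
\end{equation}
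solves the massless equation $\nabla^{AA'_1}\varphi_{A'_1\cdots A'_{2N}}=0$. This is classical \cite{Robinson,PR}, and we verify it in Appendix A. With $D=r^2-(t-i)^2=(1+iu)(1+w)$, the Bateman variables of \cite{Kedia} are
\begin{equation}
\alpha=\frac{w-1}{w+1}=\frac{r^2-t^2-1+2iz}{D},\qquad
\beta=\frac{2\zeta}{w+1}=\frac{2(x-iy)}{D}.
\end{equation}
They identify $\mathcal R$ with the unit sphere $S^3\subset\mathbb C^2$ minus a point. Writing $H=(1+w)^{-2N-1}h(\alpha,\beta)$ gives
\begin{equation}
\label{hfield}
\varphi_{A'_1\cdots A'_{2N}}=h(\alpha,\beta)\,\frac{\mathcal A_{A'_1}\cdots\mathcal A_{A'_{2N}}}{D^{2N+1}},\qquad \mathcal A_{A'}=(1+iu)\,o_{A'} .
\end{equation}
For $h=1$ this is the hopfion of \cite{STWDB}, up to a constant and a choice of axes. If $h$ is bounded, the field is $O(r^{-2N-2})$ at fixed $t$ and has finite energy (super-energy when $N=2$). If $h$ is a polynomial, the field is rational in $(t,x,y,z)$ and is a finite sum of elementary states \cite{TSB}.

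By a \emph{slice} we mean a smooth spacelike Cauchy surface $\Sigma$. It is a graph $t=f(x,y,z)$ over $\mathbb R^3$ with $|\nabla f|<1$, and any two of its points are spacelike separated. It meets each ray once and transversally, so it is also identified with $\mathcal R$, and $\theta$ becomes a function on $\mathcal R$ that depends on $\Sigma$. We say that $\Sigma$ has \emph{tilt at most $v_0$} if $|\nabla f|\le v_0$. This includes all the constant-time hyperplanes of all inertial observers with speed at most $v_0$.

Suppose that $H$ has no zeros on $\mathcal R$, and fix a continuous branch of $\arg H$. For real $\chi$, the conditions
\begin{equation}
\label{lines}
\lambda(X)=0,\qquad N\arg d\zeta(X)+\arg H+(N-1)\theta=\chi
\end{equation}
define a smooth field of directions $X$ on $\Sigma$, which depends only on $\chi$ modulo $2\pi N$. We call its integral curves \emph{$\chi$-lines}. They follow the flag plane of a spinor whose $2N$-th power is $e^{-i\chi}\varphi$. We shall see that they include the electric and magnetic lines for $N=1$, and the tendex and vortex lines for $N=2$.

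The slice enters (\ref{lines}) only through the term $(N-1)\theta$. For $N=1$ the lines are therefore fixed curves in $\mathcal R$. For any other spin, the direction $X$ turns monotonically along each ray through a total angle $|1-1/N|\pi$. No arc then remains a $\chi$-line when it is carried along the rays.

Let $L\subset\mathbb R^3$ be a smooth link, regarded as a link in $\mathcal R$ through the slice $t=0$. It is isotopic to a Legendrian link $\Gamma$ whose components have rotation number zero \cite{Etnyre,BPS}. Explicitly, let $\gamma(\tau)$ and $\omega(\tau)$ be the values of $\zeta$ and $w$ along $\Gamma$, where $\tau$ is the arc length of the plane curve $\gamma$. Then $\lambda$ vanishes along $\Gamma$, and the unit tangent $T=\gamma'$ has a single-valued argument on each component. For $\rho>0$ define
\begin{equation}
\label{I}
I_\rho=\frac{\rho}{\pi}\oint_\Gamma\frac{d\tau}{\rho^2+w+\bar\omega-2\bar\gamma\zeta}
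=\frac{\rho}{\pi}\oint_\Gamma\frac{(1-\alpha)\,d\tau}{1+\alpha+(\rho^2+\bar\omega)(1-\alpha)-2\bar\gamma\beta},
\end{equation}
and let
\begin{equation}
\label{h}
h=\text{the Taylor polynomial of degree $n$ of }\exp(-2MI_\rho)\text{ at }\alpha=\beta=0 .
\end{equation}
We call a closed line \emph{hyperbolic} if its return map has one multiplier in $(0,1)$ and one in $(1,\infty)$. Such a line survives any sufficiently $C^1$-small change of the direction field.

\begin{theorem}
\label{thm:main}
Fix a link $L$, a spin $N$ and a speed $v_0<1$. Take $M$ sufficiently large, then $\rho$ sufficiently small, then $n$ sufficiently large. The polynomial (\ref{h}) then has no zeros on $S^3$, and the field (\ref{hfield}) has the following property. For every $\chi$, every slice of tilt at most $v_0$ contains a set of hyperbolic closed $\chi$-lines isotopic to $L$. This set varies smoothly in any smooth family of such slices. In particular, it moves by a smooth isotopy for $-\infty<t<\infty$.
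\end{theorem}

The reason is that near $\Gamma$, in rescaled coordinates, (\ref{lines}) is approximately the equation $\ddot Y=4\tan(Y/N)$, which has a saddle at $Y=0$. A change of slice only shifts the origin of $Y$. Since $I_\rho$ is small away from $\Gamma$, the construction can also be repeated indefinitely.

\begin{theorem}
\label{thm:all}
For each $N$ there is a single smooth solution of the form (\ref{hfield}), with $h$ a smooth function on $\mathcal R$ and $0<|h|\le1$, which has the property in Theorem~\ref{thm:main} for all links $L$ and all $v_0<1$.
\end{theorem}

\section{The EM Knot}
\label{sec:EM}

Let $\Omega_{ab}=\lambda_a\mu_b-\mu_a\lambda_b$. In Appendix A we show that $\Omega_{ab}=2o_{A'}o_{B'}\epsilon_{AB}$. For $N=1$ the field strength $\varphi_{A'B'}\epsilon_{AB}+c.c.$ is therefore the 2-form
\begin{equation}
\Re(H\,\lambda\wedge d\zeta)=\tfrac14\Im(h\,d\alpha\wedge d\beta).
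\end{equation}
Up to a real constant this is the Bateman field of Hopf type,
\begin{equation}
\label{bateman}
\bm E+i\bm B=h(\alpha,\beta)\,\nabla\alpha\times\nabla\beta .
\end{equation}
The electric and magnetic vectors lie in the plane $\ker\lambda$, in the directions where $H\,d\zeta$ is real and imaginary respectively. Their integral curves are the $\chi$-lines with $\chi=0$ and $\chi=\pi/2$. Theorems~\ref{thm:main} and~\ref{thm:all} give the following.

\begin{corollary}
For every link $L$ there is a polynomial $h$ such that (\ref{bateman}) vanishes nowhere and has, for all time, a set of hyperbolic closed electric lines and a set of hyperbolic closed magnetic lines, each isotopic to $L$. There is also a single finite-energy null Maxwell field in which every link occurs in this way.
\end{corollary}

The first statement answers the question in \cite{Bode24}. The approach there seeks a polynomial for which a prescribed curve is exactly a field line. Here the line only has to stay near $\Gamma$, and this is what allows the Taylor series to be truncated. The second statement extends \cite[Proposition 1.7]{BPS} from positive torus knots to all links.

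\section{The GEM Knot}
\label{sec:GEM}

For $N=2$ the linearized Weyl tensor is
\begin{equation}
\label{weyl}
C_{abcd}=\varphi_{A'B'C'D'}\epsilon_{AB}\epsilon_{CD}+c.c.=\frac12\Re\Big(\frac{H}{1+iu}\,\Omega_{ab}\Omega_{cd}\Big).
\end{equation}
Let $n^a$ be the future unit normal of a slice and put $m_b=n^a\Omega_{ab}=\lambda(n)\mu_b-\mu(n)\lambda_b$. Since ${*\Omega}=\pm i\Omega$, the tidal and frame-drag fields on the slice are given by
\begin{equation}
E_{ab}\pm iB_{ab}=\frac{H}{2(1+iu)}\,m_am_b ,
\end{equation}
where the sign depends on the orientation convention. The covector $m$ annihilates $n$ and the ray direction $\partial_u$. Hence the spatial projection of $\partial_u$ is a zero eigenvector of both fields. Its orthogonal complement in $T\Sigma$ is the plane $\ker\lambda$. On this plane the spatial metric is $(1+u^2)|d\zeta|^2$, and
\begin{equation}
E\pm iB=\tfrac12\lambda(n)^2\,H\,(1+iu)\,d\zeta^2,\qquad \lambda(n)>0 .
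\end{equation}
Both fields thus have eigenvalues $\{\Lambda,0,-\Lambda\}$, with $\Lambda=\frac12\lambda(n)^2|H|/|1+iu|$. The eigenvectors of $E$ in this plane are the $X$ for which $H(1+iu)\,d\zeta(X)^2$ is real. Those of $B$ are the $X$ for which it is imaginary.

Comparing with (\ref{lines}), the stretching and compressing tendex lines are the $\chi$-lines with $\chi\in\{0,\pi\}$, and the two families of vortex lines are those with $\chi=\pm\pi/2$. We call these the \emph{four families}. For $h=1$ and $t=0$ we have $\theta=-\arg(1+w)$. Equation (\ref{lines}) then reduces to that of the EM hopfion with $\chi$ halved, and we recover the result of \cite{STWDB}.

Tendex and vortex lines depend on the slice, so a knot seen in one slicing might be absent in another. For our fields this does not happen.

\begin{theorem}
\label{thm:GEM}
Let $N=2$, and let $L$ and $v_0$ be given. With the parameters in (\ref{h}) chosen as in Theorem~\ref{thm:main}, the Weyl tensor (\ref{weyl}) is rational, has finite super-energy, and is of type N at every point. On every smooth spacelike Cauchy surface, each of the four families contains a set of closed lines isotopic to $L$. The field of Theorem~\ref{thm:all} can be chosen to have this last property for all links at once.
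\end{theorem}

On a general slice there is no uniform bound on the derivatives of $\theta$. The proof uses causality instead: if the line turned too far away from $\Gamma$, two of its points would be timelike separated.

On the hyperplanes $t=\mathrm{const}$ the lines are hyperbolic by Theorem~\ref{thm:main}. They therefore also survive the nonlinear terms of general relativity.

\begin{theorem}
\label{thm:nonlinear}
Let $C_{abcd}$ be the rational field of Theorem~\ref{thm:GEM} for a link $L$, and let $t_0>0$. For all small $\nu>0$ there is a smooth, asymptotically flat, causally geodesically complete solution $g_\nu$ of $R_{ab}=0$ with the following properties. It contains a slab $[-t_0,t_0]\times\mathbb R^3$ foliated by Cauchy surfaces $t=\mathrm{const}$, on which $\nu^{-1}C_{abcd}[g_\nu]\to C_{abcd}$ locally in $C^1$ as $\nu\to0$. On each of these surfaces, each of the four families of $g_\nu$ contains a set of hyperbolic closed lines isotopic to $L$, and these sets move smoothly with $t$.
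\end{theorem}

\section{Conclusion}

Multiplying the gravitational hopfion by the polynomial (\ref{h}) produces any prescribed link in its tendex and vortex lines, on every Cauchy surface and hence for all time. The same formula gives permanent, structurally stable links for every spin. Their persistence comes from hyperbolicity and does not require the lines to be transported along the rays.

The results have four limitations. They concern selected closed lines, whereas all lines of the hopfion close up at $t=0$. We have not estimated the degree $n$. On slices of unrestricted tilt we prove existence but not hyperbolicity. Finally, the amplitude in Theorem~\ref{thm:nonlinear} depends on $t_0$, and we have not shown that one nonlinear solution keeps its knots forever.

\section*{Appendix A: The Robinson Congruence}

Put $v=t+z$ and $\xi=x-iy$, so that
\[
\sqrt2\,x^{AA'}=\begin{pmatrix}v&\bar\xi\\ \xi&u\end{pmatrix},\qquad \zeta=\frac{\xi}{1+iu},\qquad w=iv+\bar\xi\zeta .
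\]
Let $\varphi_k$ be the component of $\varphi$ with $k$ indices equal to $1'$. In the coordinates $(u,v,\xi,\bar\xi)$ the massless equation reads $\partial_v\varphi_{k+1}=\partial_{\bar\xi}\varphi_k$ and $\partial_\xi\varphi_{k+1}=\partial_u\varphi_k$. For (\ref{field}) we have $\varphi_{k+1}=-i\zeta\varphi_k$, and the equations become
\[
(\partial_{\bar\xi}+i\zeta\partial_v)\varphi_k=0,\qquad(\partial_u+i\zeta\partial_\xi)\varphi_k=-\frac{i\varphi_k}{1+iu}.
\]
Both operators annihilate $\zeta$ and $w$, so both equations hold.

Substituting (\ref{coords}) into $du\,dv-|d\xi|^2$ gives (\ref{metric}). We also have
\begin{equation}
\label{dw}
dw=i\lambda+2\bar\zeta\,d\zeta .
\end{equation}
The two components of $\sqrt2\,o_{A'}dx^{AA'}$ are $dv-i\zeta\,d\bar\xi$, which equals $\lambda$ modulo $d\zeta$, and $d\xi-i\zeta\,du=\mu$. Their exterior product gives $\Omega_{ab}=2o_{A'}o_{B'}\epsilon_{AB}$. The flag plane of a multiple $k\,o_{A'}$ is therefore $\{\lambda=0,\ \Im(k^2\mu)=0\}$. Taking $k^{2N}=e^{-i\chi}H/(1+iu)$ gives the interpretation of (\ref{lines}) stated in the text.

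For two rays define
\begin{equation}
\label{K}
K_{01}=w_0+\bar w_1-2\zeta_0\bar\zeta_1=|\zeta_0-\zeta_1|^2+i\big(\sigma_0-\sigma_1-2\Im(\zeta_0\bar\zeta_1)\big).
\end{equation}
This has non-negative real part and vanishes only when the rays coincide. Expanding with (\ref{coords}), the squared interval between events on the two rays is
\begin{align}
(u_0-u_1)(v_0-v_1)-|\xi_0-\xi_1|^2&=(u_0-u_1)\Im K_{01}-(1+u_0u_1)\Re K_{01}\notag\\
&=-\Re\big[(1+iu_0)(1-iu_1)K_{01}\big],\notag
\end{align}
where in this display the subscripts label the events. Any two distinct points of a slice therefore satisfy
\begin{equation}
\label{causal}
\cos(\theta_0-\theta_1+\arg K_{01})>0 .
\end{equation}

We need two more facts about slices. First, on a compact subset of $\mathcal R$,
\begin{equation}
\label{tilt}
|d\theta|\le\frac{C}{1-v_0}\qquad\text{for all slices of tilt at most }v_0 .
\end{equation}
To see this, use the coordinates (\ref{coords}). The vector $\partial_u$ is null and $dt(\partial_u)\ge\frac12$, so $(dt-df)(\partial_u)\ge(1-v_0)/2$. The other coordinate vectors have Cartesian components $O(1+|u|)$. Differentiating $t=f$ gives $|du|\le C'(1+|u|)/(1-v_0)$ on the slice, and $d\theta=du/(1+u^2)$ gives (\ref{tilt}).

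Second, if the graph of $f$ is a slice, then so is the graph of $kf$ for $0\le k\le1$. The identifications of $\mathbb R^3$ with $\mathcal R$ given by different slices are thus isotopic. It is enough to find closed lines isotopic to $\Gamma$ in $\mathcal R$.

\section*{Appendix B: The Contour Integral}

Write $T'=i\kappa T$. By (\ref{dw}), the Legendrian condition is $\omega'=2\bar\gamma T$. Define coordinates $(\tau,p,q)$ on a tubular neighborhood of $\Gamma$ in $\mathcal R$ by
\begin{equation}
\label{tube}
\zeta=\gamma+ipT,\qquad w=\omega+2ip\,\bar\gamma T+p^2+iq .
\end{equation}
These satisfy $\Re w=|\zeta|^2$, as they must. Differentiating and using (\ref{dw}) gives
\begin{equation}
\label{forms}
d\zeta=T\big((1-\kappa p)\,d\tau+i\,dp\big),\qquad\lambda=dq+(4p-2\kappa p^2)\,d\tau .
\end{equation}
Let $K_\Gamma(\tau_0,\tau_1)$ denote (\ref{K}) for two points of $\Gamma$. Its derivative in $\tau_1$ is $2(\gamma_1-\gamma_0)\bar T_1$, so
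\begin{equation}
\label{KGamma}
K_\Gamma(\tau_0,\tau_1)=(\tau_1-\tau_0)^2+O(|\tau_1-\tau_0|^3).
\end{equation}
For two points of the neighborhood, (\ref{tube}) gives
\[
K_{01}=K_\Gamma-2ip_0T_0(\bar\gamma_1-\bar\gamma_0)-2ip_1\bar T_1(\gamma_1-\gamma_0)+p_0^2+p_1^2-2p_0p_1T_0\bar T_1+i(q_0-q_1).
\]
We shall use the rescaled variables
\[
\tau=\varepsilon s,\qquad p=\varepsilon P,\qquad q=\varepsilon^2Q .
\]
When $P_j$, $Q_j$ and $s_1-s_0$ are bounded, we obtain
\begin{equation}
\label{Kscaled}
\varepsilon^{-2}K_{01}=(s_1-s_0)^2+(P_0-P_1)^2+i\big[Q_0-Q_1-2(P_0+P_1)(s_1-s_0)\big]+O(\varepsilon).
\end{equation}

Fix $c=10^{-4}$. The property we need of the phase $A=\arg h$ is
\begin{equation}
\label{star}
|A-Q|<c/2\quad\text{and}\quad\partial_QA>1/2\qquad\text{on the tube }|P|,|Q|\le R .
\end{equation}

\begin{lemma}
\label{lem:I}
\emph{(i)} As a function of $(\alpha,\beta)$, $I_\rho$ is holomorphic on a ball about the origin of radius greater than $1$.

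\emph{(ii)} $\Re I_\rho>0$ on $\mathcal R$. As $\rho\to0$, $I_\rho$ tends to zero with all derivatives on compact subsets of $\mathcal R\setminus\Gamma$.

\emph{(iii)} Given $R$, take $M$ sufficiently large and then $\rho$ sufficiently small. Then $A=-2M\Im I_\rho$ satisfies (\ref{star}) with $\varepsilon=\rho/\sqrt M$.
\end{lemma}

\begin{proof}
The second denominator in (\ref{I}) is $(\rho^2+\bar\omega+1)-(\rho^2+\bar\omega-1)\alpha-2\bar\gamma\beta$, and
\[
|\rho^2+\bar\omega+1|^2-|\rho^2+\bar\omega-1|^2-4|\gamma|^2=4\rho^2>0 .
\]
The Cauchy--Schwarz inequality gives (i). The first denominator is $\rho^2$ plus the kernel (\ref{K}), which gives (ii).

For (iii), fix $\tau_0$ and evaluate $I_\rho$ at the points
\[
\zeta=\gamma_0+\rho T_0z_1,\qquad w=\omega_0+2\rho\bar\gamma_0T_0z_1+\rho^2z_2,\qquad(z_1,z_2)\in\mathbb C^2 .
\]
The denominator becomes
\[
\rho^2+K_\Gamma(\tau_0,\tau)-2\rho z_1T_0\big(\bar\gamma(\tau)-\bar\gamma_0\big)+\rho^2z_2 .
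\]
Let $d$ be the Euclidean distance in $\mathcal R$ between the points $\tau_0$ and $\tau$ of $\Gamma$. By (\ref{KGamma}) and compactness, $|K_\Gamma|$ is at least a constant times $d^2$. Since $\Re K_\Gamma\ge0$, we get $|\rho^2+K_\Gamma|\ge c_1(\rho^2+d^2)$ for some $c_1\in(0,1)$ depending only on $\Gamma$. The other two terms total at most $(|z_1|+|z_2|)(\rho^2+d^2)$. For $|z_1|+|z_2|\le c_1/2$ the denominator thus has modulus at least $c_1(\rho^2+d^2)/2$.

It follows that the part of $\Gamma$ outside the arc $|\tau-\tau_0|\le k\rho$ contributes $O(k^{-1}+\rho)$ to $I_\rho$. On that arc put $\tau=\tau_0+\rho x$. Letting $\rho\to0$ and then $k\to\infty$, we find
\[
I_\rho\longrightarrow\frac1\pi\int_{-\infty}^{\infty}\frac{dx}{1+x^2-2z_1x+z_2}=(1+z_2-z_1^2)^{-1/2},
\]
uniformly in $\tau_0$, $z_1$ and $z_2$. By Cauchy's estimates the $z$-derivatives converge uniformly for $|z_1|+|z_2|\le c_1/4$.

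The point (\ref{tube}) corresponds to $z_1=iP/\sqrt M$ and $z_2=(P^2+iQ)/M$, which lies in this range when $M$ is large. As $\rho\to0$, the function $-2MI_\rho$ therefore converges on the tube, together with its $Q$-derivative, to
\[
-2M\Big(1+\frac{2P^2+iQ}{M}\Big)^{-1/2}=-2M+2P^2+iQ+O(1/M).
\]
The $Q$-derivative of the error is also $O(1/M)$. Taking imaginary parts proves (iii).
\end{proof}

\section*{Appendix C: Closed Lines}

We begin with a version of the classical method of upper and lower solutions \cite{DH}. Let $[x]_b$ denote the point of $[-b,b]$ nearest to $x$.

\begin{lemma}
\label{lem:ode}
Let $F(s,Y,V)$ be continuous for $|Y|\le b$, $|V|\le V_*$, and periodic in $s$. Suppose that $2b+\sup|F|<V_*$ and $F(s,-b,0)<0<F(s,b,0)$. Then $\ddot Y=F(s,Y,\dot Y)$ has a solution of the same period with $|Y|<b$ and $|\dot Y|<V_*$. If $F$ is $C^1$ and $\partial_YF>0$, this solution is unique and hyperbolic.
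\end{lemma}

\begin{proof}
Consider $\ddot Y-Y=F(s,[Y]_b,[\dot Y]_{V_*})-[Y]_b$. The right side is bounded and continuous. On periodic functions, $d^2/ds^2-1$ has an inverse that is compact from $C^0$ to $C^1$. Schauder's theorem therefore gives a periodic solution. At a maximum with $Y\ge b$ we would have $\ddot Y=Y-b+F(s,b,0)>0$, which is impossible. Minima are treated likewise, so $|Y|<b$. Every unit interval then contains a point with $|\dot Y|\le2b$, and hence $|\dot Y|\le2b+\sup|F|<V_*$ everywhere. Thus $Y$ solves the original equation.

Now consider $\ddot y=F_1y+F_2\dot y$ with continuous periodic coefficients and $F_1>0$. We have
\[
\frac{d}{ds}\Big(e^{-\int F_2}\,\dot y\Big)=e^{-\int F_2}F_1y .
\]
A nonzero solution with $y(0),\dot y(0)\ge0$ therefore has $y,\dot y>0$ for $s>0$. The monodromy matrix has positive entries and its upper left entry exceeds $1$, so it has an eigenvalue greater than $1$. Reversing $s$ shows the same for its inverse. The multipliers thus lie in $(0,1)$ and $(1,\infty)$, and there is no nonzero periodic solution. When $\partial_YF>0$, this applies both to the linearized equation and to the difference of two periodic solutions.
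\end{proof}

\begin{proposition}
Fix $\Gamma$, $N$, $v_0$ and a smooth real function $\psi$ on $\mathcal R$. There are $R$ and $\varepsilon_0>0$ with the following property. Suppose that $H$ is smooth and has no zeros, and that $A=\arg H-\psi$ satisfies (\ref{star}) for some $\varepsilon<\varepsilon_0$. Then for every $\chi$:

\emph{(a)} Each slice of tilt at most $v_0$ has a set of hyperbolic closed $\chi$-lines isotopic to $\Gamma$, depending smoothly on the slice.

\emph{(b)} If $N=2$, every slice has a set of closed $\chi$-lines isotopic to $\Gamma$.
\end{proposition}

\begin{proof}
We may assume $|\chi|\le\pi N$. Over each component of $\Gamma$ we seek a periodic graph $(p(\tau),q(\tau))$ in the tube. The union of these graphs is isotopic to $\Gamma$. Put
\[
\Phi=N\arg T+\psi+A+(N-1)\theta-\chi .
\]
Where $|\Phi|<N\pi/2$, equations (\ref{lines}) and (\ref{forms}) show that the $\chi$-lines are the solutions of
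\begin{equation}
\label{system}
q'=-4p+2\kappa p^2,\qquad p'=-(1-\kappa p)\tan(\Phi/N).
\end{equation}

In case (a), let $\theta_*(\tau)$ be the convolution of $\theta|_\Gamma$ with a fixed mollifier scaled to width $\varepsilon$. By (\ref{tilt}), $\theta_*'=O(1)$, $\theta_*''=O(1/\varepsilon)$, and $\theta-\theta_*=O(\varepsilon)$ on the tube. In case (b), let $\theta_*=0$. Define
\[
a(\tau)=N\arg T+\psi|_\Gamma+(N-1)\theta_*-\chi,\qquad Y=Q+a,\qquad V=-4P+2\varepsilon\kappa P^2+\varepsilon a' .
\]
The function $a$ is periodic because the rotation numbers vanish. Since $|\theta_*|\le\pi/2$, we have $|a|\le a_0$ for a constant $a_0$ depending only on $\Gamma$, $N$ and $\psi$.

Set $V_*=10^5$ and $R=a_0+2+V_*$. For $|V|\le V_*$ and small $\varepsilon$ we can solve for $P=-V/4+O(\varepsilon)$, which is independent of $Y$. Thus $(s,Y,V)$ are coordinates on a part $|Y|\le2$, $|V|\le V_*$ of the tube. With a dot denoting $d/ds$, the system (\ref{system}) becomes $\dot Y=V$ and
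\begin{equation}
\label{ode}
\ddot Y=F:=4(1-\kappa p)^2\tan(\Phi/N)+2\kappa'p^2+\varepsilon^2a'' .
\end{equation}
The last two terms are $O(\varepsilon)$. Here and below, the implied constants are independent of $H$, $\chi$ and the slice.

\medskip
\noindent\emph{Proof of (a).} By (\ref{star}) and (\ref{tilt}), for small $\varepsilon$ we have
\[
|\Phi-Y|\le c,\qquad\partial_Y\Phi=\partial_QA+O(\varepsilon^2)>0 .
\]
Take $b=1/4$. For $|Y|\le b$ we have $|\Phi|/N<\pi/4$, since $N\ge1/2$. Hence $|F|\le5$ and $\partial_YF>0$, and $\pm F(s,\pm b,0)>0$ for small $\varepsilon$. Lemma~\ref{lem:ode} gives a unique periodic solution in this box, and it is hyperbolic.

In a smooth family of slices, $a$ and $F$ depend smoothly on the parameters. By hyperbolicity and the implicit function theorem, the solution has a smooth local continuation. The continuation stays in the open box, so by uniqueness it is the solution selected for the nearby slices.

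\medskip
\noindent\emph{Proof of (b).} Now $N=2$, and we know only that
\[
|\Phi-Y-\theta|\le c,\qquad|\theta|<\pi/2 .
\]
Replace $\Phi$ in (\ref{ode}) by $\tilde\Phi=[\Phi]_{\pi-c}$. The equation becomes
\begin{equation}
\label{trunc}
\ddot Y=4\tan(\tilde\Phi/2)+O(\varepsilon),
\end{equation}
and its right side is bounded by $4\cot(c/2)+1<80001$. Take $b=\pi/2+2c$. At $Y=\pm b$ we have $\pm\tilde\Phi\ge c$, so Lemma~\ref{lem:ode} gives a periodic solution with $|Y|<b$. It remains to show that $|\Phi|<\pi-c$ along this solution, for then it solves (\ref{system}).

Suppose that $\Phi(s_0)\ge\pi-c$, and put $\eta=b-Y>0$. Then
\begin{equation}
\label{s0}
\theta(s_0)\ge\pi/2-4c,\qquad\eta(s_0)\le4c .
\end{equation}
Everywhere on the solution $\Phi\ge c-\eta$. Wherever $\eta\le1$, equation (\ref{trunc}) therefore gives
\[
\ddot\eta\le4\tan\frac{\eta-c}{2}+O(\varepsilon)\le4\tan\frac\eta2-2c+O(\varepsilon)\le4\eta .
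\]
We claim that $|\dot\eta|\le2\eta$ wherever $\eta\le1$. Suppose that $Z=\dot\eta+2\eta$ is negative at such a point. As long as $Z<0$, the function $\eta$ decreases and $\dot Z\le2Z<0$. So $\eta$ decreases forever, contradicting periodicity. Reversing $s$ gives the other half of the claim.

By the claim and (\ref{s0}), on $[s_0,s_0+2]$ we have
\[
\eta\le4ce^4<0.022,\qquad|\dot\eta|<0.044 .
\]
The mean value theorem gives $s_1\in[s_0+1,s_0+2]$ with $|\ddot\eta(s_1)|<0.088$. By (\ref{trunc}), $|\Phi(s_1)|<0.05$, and so
\[
\theta(s_1)\le\Phi(s_1)-b+\eta(s_1)+c<-\pi/2+0.08 .
\]
Together with (\ref{s0}), this gives $\pi-0.1<\theta(s_0)-\theta(s_1)<\pi$.

At these two points $|P_j|\le0.011+O(\varepsilon)$ and $|Q_0-Q_1|\le0.022+O(\varepsilon)$. By (\ref{Kscaled}), $\Re K_{01}>0.99\,\varepsilon^2$ and $|\Im K_{01}|<0.12\,\varepsilon^2$. Hence $|\arg K_{01}|<0.2$, and the cosine in (\ref{causal}) is negative. This is impossible, since both points lie on the slice.

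The case $\Phi(s_0)\le-\pi+c$ is excluded in the same way, with the signs of $Y$, $\Phi$ and $\theta$ reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, and of Theorem~\ref{thm:GEM} for one link]
Take $\psi=-(2N+1)\arg(1+w)$, so that $A=\arg h$, and let $R$ and $\varepsilon_0$ be given by the Proposition. Choose $M$ and $\rho$ by Lemma~\ref{lem:I}(iii), with $\rho/\sqrt M<\varepsilon_0$. By Lemma~\ref{lem:I}(i), the Taylor polynomials of $\exp(-2MI_\rho)$ converge to it in $C^1(S^3)$. For large $n$ they have no zeros on $S^3$, and suitable branches of their logarithms converge to $-2MI_\rho$ in $C^1(S^3)$. The inequalities (\ref{star}) are strict and the tube is compact, so they hold for $\arg h$ when $n$ is large. Parts (a) and (b) of the Proposition give the closed lines. The remaining assertions follow from (\ref{hfield}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}, and of the last statement of Theorem~\ref{thm:GEM}]
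There are countably many pairs consisting of a link type and a rational speed in $(0,1)$. List them as $(L_j,v_j)$, $j\ge1$, and choose Legendrian representatives $\Gamma_j$ as before. Translation in $\sigma$ preserves $\lambda$. We may therefore place the $\Gamma_j$ in disjoint open slabs bounded by level sets of $\sigma$, with $\Gamma_j$ outside the closed ball of radius $j$ in $\mathcal R$.

We choose functions $G_j=-2M_jI_{\rho_j}$ inductively, with the integral taken over $\Gamma_j$. Apply the Proposition to $\Gamma_j$, $v_j$ and
\[
\psi_j=-(2N+1)\arg(1+w)+\Im(G_1+\dots+G_{j-1}).
\]
Fix $M_j$ by Lemma~\ref{lem:I}(iii). For all small $\rho_j$, the scale $\rho_j/\sqrt{M_j}$ is admissible in the Proposition, the $j$-th tube lies in its slab, and $\Im G_j$ satisfies (\ref{star}) on that tube with a positive margin. By Lemma~\ref{lem:I}(ii) we can make two further demands on $\rho_j$. The $C^j$ norm of $G_j$ on the ball of radius $j$ is at most $2^{-j}$. On each earlier tube, $|G_j|$ and $|\partial_QG_j|$ are at most $2^{-j}$ times the margin of that tube.

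The series $\sum G_j$ converges locally with all derivatives. Put $h=\exp\sum G_j$. The field (\ref{hfield}) is a smooth limit of solutions, so it is a solution. Since $\Re G_j<0$, we have $0<|h|\le1$. On the $j$-th tube, $\arg H-\psi_j=\Im\sum_{k\ge j}G_k$ still satisfies (\ref{star}). The Proposition thus applies for every $j$.
\end{proof}

\section*{Appendix D: The Einstein Equations}

We prove Theorem~\ref{thm:nonlinear}. The first step is the standard argument for linearization stability of flat space \cite{CBD}. Let $H^k_{-3/4}$ be the weighted Sobolev space on $\mathbb R^3$ of tensors that decay like $r^{-3/4}$, in the convention of \cite{Bartnik}, with $k$ large and fixed. We use three known results.

\begin{enumerate}
\item The flat Laplacian $\Delta$ and the flat conformal vector Laplacian $\operatorname{div}\mathbb L$ are isomorphisms $H^k_{-3/4}\to H^{k-2}_{-11/4}$ \cite{Bartnik,COM}. Here $\mathbb L$ is the conformal Killing operator.

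\item Let $(\bar g,\mathcal K)$ be smooth, complete, maximal vacuum data with $\bar g-\delta=o_3(r^{-1/2})$ and $\mathcal K=o_2(r^{-3/2})$. Let $d$ be the distance from a fixed point. If
\[
\int\Big(\sum_{j=0}^2(1+d^2)^j|\nabla^j\mathcal K|^2+\sum_{j=0}^1(1+d^2)^{j+1}|\nabla^j\mathrm{Ric}|^2\Big)\,d\mathrm{vol}_{\bar g}
\]
is sufficiently small, then the maximal development is smooth, asymptotically flat and causally geodesically complete \cite[Theorem 1]{Bieri}.

\item Suppose that smooth vacuum data on $\mathbb R^3$ tend to the flat data uniformly, with sufficiently many derivatives. Then in wave coordinates their developments eventually contain any given slab $|t|\le t_1$, and converge there uniformly to the Minkowski metric with any prescribed number of derivatives. This is Cauchy stability combined with finite speed of propagation \cite{Ringstrom}.
\end{enumerate}

Let $E$ and $B$ be the tidal and frame-drag fields of $C_{abcd}$ at $t=0$. They are symmetric, traceless and divergence-free (TT). By (\ref{hfield}), their derivatives of order $j$ are $O(r^{-6-j})$. Put
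\[
S=-2\Delta^{-1}E,\qquad U=-\operatorname{curl}\Delta^{-1}B .
\]
The traces and divergences of $\Delta^{-1}E$ and $\Delta^{-1}B$ are harmonic and decay, so they vanish. Hence $S$ and $U$ are TT. The linearized Ricci tensor of $S$ is $-\frac12\Delta S=E$, and $\operatorname{curl}U=B$.

Let $\hat g=\delta+\nu S$, and let $\hat{\mathcal K}$ be the $\hat g$-traceless part of $\nu U$ plus $\mathbb L_{\hat g}W$. We solve
\[
\operatorname{div}_{\hat g}\hat{\mathcal K}=0,\qquad8\Delta_{\hat g}\phi-\mathrm{Scal}(\hat g)\,\phi+|\hat{\mathcal K}|_{\hat g}^2\,\phi^{-7}=0
\]
for $W$ and $\phi-1$ in $H^k_{-3/4}$. At $\nu=0$ a solution is $W=0$, $\phi=1$. There the derivative of the equations in $(W,\phi)$ is an isomorphism by the first result, and the derivative in $\nu$ vanishes because $S$ and $U$ are TT. The implicit function theorem gives solutions with $W$ and $\phi-1$ of order $\nu^2$. They are smooth by elliptic regularity. Thus
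\[
\bar g=\phi^4\hat g=\delta+\nu S+O(\nu^2),\qquad\mathcal K=\phi^{-2}\hat{\mathcal K}=\nu U+O(\nu^2)
\]
are maximal vacuum data.

These data have the decay required in the second result, and the integral there is $O(\nu^2)$. For small $\nu$ the development $g_\nu$ is therefore complete and asymptotically flat. By the third result it contains the slab $|t|\le t_0+1$, where it is uniformly close to the Minkowski metric. The level sets of $t$ with $|t|\le t_0$ are then Cauchy surfaces.

By the Gauss and Codazzi equations, the initial tidal and frame-drag fields of $g_\nu$ are $\mathrm{Ric}(\bar g)-\mathcal K^2$ and $\operatorname{curl}\mathcal K$, up to conventional signs that we absorb into $S$ and $U$. They equal $\nu E+O(\nu^2)$ and $\nu B+O(\nu^2)$. The vacuum Bianchi identity gives a linear symmetric hyperbolic system for these fields, with coefficients built from $g_\nu$ and its first derivatives \cite{Friedrich}. For $\nu^{-1}C_{abcd}[g_\nu]$, both the coefficients and the initial data converge to those of the flat problem, with many derivatives. The local energy estimate gives $\nu^{-1}C_{abcd}[g_\nu]\to C_{abcd}$ in $C^1$ on compact subsets of the slab.

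For $|t|\le t_0$ the closed lines of Theorem~\ref{thm:main} sweep out a compact set. Near it the eigenvalues $\{\Lambda,0,-\Lambda\}$ are simple, so the eigendirections of $g_\nu$ converge in $C^1$ to those of the linear field. The closed lines are hyperbolic, and the implicit function theorem applies to their return maps uniformly in $t\in[-t_0,t_0]$. For small $\nu$, each has a unique nearby hyperbolic closed line of $g_\nu$. These lines are $C^1$-close to the original ones, so they form the same link. They depend smoothly on $t$ because $g_\nu$ is smooth. \qed

\end{document}
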